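\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\TR}{\mathcal{TR}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Computing Resultant Polytopes in Output-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Newton polytope of the sparse resultant can be computed deterministically in time polynomial in the bit size of the supports and the number of vertices of the polytope. This was known for a fixed number of variables. In our result the number of variables is part of the input, and then computing even one vertex is \#P-hard. The proof rests on new lower bounds for the size of the polytope. For example, in an essential tuple of $n+1$ supports, a regular fine mixed subdivision of any $n$ of them has fewer mixed cells than the resultant polytope has vertices. We also give an output-polynomial algorithm for tropical resultants of any fixed codimension.
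\end{abstract}

\maketitle

\section{Introduction}

We consider the problem of computing the Newton polytope of the sparse resultant in time bounded by a polynomial in the size of the answer. Let $\cA=(A_1,\dots,A_k)$ be a tuple of point configurations in $\ZZ^n$. The systems of Laurent polynomials with these supports that have a common root in $(\CC^*)^n$ are dense in an irreducible variety $\cR(\cA)$. Its tropicalization is the \emph{tropical resultant} $\TR(\cA)$. When $\cR(\cA)$ is a hypersurface, the Newton polytope of its equation is the \emph{resultant polytope} \cite{GKZ,Stu}. We call an algorithm \emph{output-polynomial} if its running time is polynomial in the combined bit size of its input and output.

Sturmfels \cite{Stu} expressed each vertex of the resultant polytope as a sum over the mixed cells of a mixed subdivision. Many subdivisions give the same vertex, and later work has aimed at avoiding this redundancy. Michiels, Verschelde and Cools \cite{MV,MC} grouped subdivisions by their mixed cells. Jensen and Yu \cite{JY} wrote $\TR(\cA)$ as a union of $\prod_i\binom{|A_i|}{2}$ cones and reconstructed the polytope from that list. Emiris, Fisikopoulos, Konaxis and Pe\~naranda \cite{EFKP} computed one triangulation for each vertex and facet. Emiris, Fisikopoulos and G\"artner \cite{EFG} obtained an output-polynomial algorithm for fixed $n$, which to our knowledge is the strongest earlier result of this kind. See \cite{CEK} for a recent survey.

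Our main result, Theorem~\ref{thm:main}, is a deterministic output-polynomial algorithm with no restriction on $n$ or on the supports. Two difficulties appear when $n$ varies. The list of cones can be exponentially long even if the polytope is a simplex (Example~\ref{ex:simplex}). Moreover, the coordinates of a single vertex are \#P-hard to compute. We must therefore show that whenever a vertex is expensive, there are many vertices.

Section~\ref{sec:bounds} contains bounds of this kind. Theorem~\ref{thm:cells} says that for an essential tuple, a regular fine mixed subdivision of any $n$ of the supports has fewer mixed cells than the resultant polytope has vertices. This is sharp. The number of vertices also gives polynomial bounds on the size of the tropical curves defined by $n-1$ of the supports (Corollary~\ref{cor:curves}) and on the number of circuits at which a mixed cell can change (Theorem~\ref{thm:pivot}). All three bounds come from Theorem~\ref{thm:dim}, which embeds certain spaces of multilinear forms into the functions on the vertices or edges of the polytope.

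The algorithms in Section~\ref{sec:algorithms} adapt known techniques, and the bounds are what make them output-polynomial. Walking along tropical curves to find mixed cells is an idea of Malajovich \cite{Mal} and Jensen \cite{Jen}. Closing a list of circuits under elimination is a standard way of enumerating the circuits of a matroid \cite{KBEGM}. The polytope is assembled from an optimization oracle and its edge directions by the method of \cite{EFG}.

In higher codimension, Jensen and Yu computed $\TR(\cA)$ as a subfan of a secondary fan. In Section~\ref{sec:codim} we define a coarser fan structure and compute it in output-polynomial time for each fixed codimension. Section~\ref{sec:special} shows that the main theorem cannot be extended to specialized resultants unless $\mathrm{FP}=\#\mathrm P$. We have not optimized the exponents in our running times or implemented the algorithms. Section~\ref{sec:open} lists open problems.

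\section{Resultants}

Let $A_1,\dots,A_k$ be multisets in $\ZZ^n$ with at least two elements each. We call them \emph{blocks}. Let $A$ be their disjoint union, with a fixed linear order, and let $m=|A|$. For $S\subseteq A$ and $I\subseteq[k]$ we write $S_i=S\cap A_i$ and $S_I=\bigcup_{i\in I}S_i$. A \emph{pair} is a two-element subset $\{a<b\}$ of a block, and its \emph{difference} is $a-b$. Let $L(S)\subseteq\RR^n$ be the span of the differences of the pairs in $S$.

\subsection{Tight sets and the tropical resultant}

The \emph{Cayley matrix} has a column $(e_i,a)\in\ZZ^k\times\ZZ^n$ for each $a\in A_i$. Independence, rank and bases of subsets of $A$ refer to these columns. The rank of $S$ is $\dim L(S)$ plus the number of blocks that $S$ meets. Let $W\subseteq\RR^A$ be the kernel of the Cayley matrix, and let $W_S$ consist of the vectors in $W$ supported on $S$. A \emph{circuit} is a nonzero vector in $W$ with minimal support. We count circuits up to scaling. For a basis $B$ and $c\notin B$, let $z(B,c)$ be the circuit supported in $B\cup\{c\}$ whose $c$-coordinate is $1$.

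For $\omega\in\RR^A$ and $x\in\RR^n$, the \emph{slack} of $a\in A_i$ is
$$
s_a=\omega_a+a\cdot x-\min_{b\in A_i}(\omega_b+b\cdot x)\geq0 .
$$
The vector $s-\omega$ lies in the row space $W^\perp$, so
\begin{equation}\label{eq:slack}
z\cdot s=z\cdot\omega\qquad\text{for all }z\in W.
\end{equation}

\begin{defn}
A set $S\subseteq A$ is \emph{tight for $(\omega,x)$} if its points have slack zero, and \emph{tight for $\omega$} if this holds for some $x$. It is \emph{exposed} if it is tight for $(0,u)$ for some $u\neq0$. A vector $\omega$ is \emph{generic} if it is orthogonal to no circuit.
\end{defn}

\begin{lem}\label{lem:tight}
\begin{enumerate}
\item If $S$ is tight for $\omega$, then $\omega\in W_S^\perp$. In particular, tight sets for a generic $\omega$ are independent.
\item Let $z\in W$. If the negative support or the positive support of $z$ is tight for $(0,u)$, then so is all of $\supp z$.
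\item If $S$ is tight for $(0,u)$, then $u$ is orthogonal to $L(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two statements follow from \eqref{eq:slack} and $s\geq0$. The third follows from the definition.
\end{proof}

If $S$ meets every block, then the vectors $\omega$ for which $S$ is tight form the cone
$$
K(S)=\RR_{\geq0}\{e_a:a\notin S\}+W^\perp,
$$
whose span is $W_S^\perp$. A \emph{transversal} consists of one pair from each block.

Call $I\subseteq[k]$ \emph{independent} if we can choose a pair in each $A_i$, $i\in I$, so that the differences are linearly independent. By Rado's theorem this defines a matroid on $[k]$, and $I$ is independent if and only if $\dim L(A_J)\geq|J|$ for all $J\subseteq I$. Matroid intersection decides this, and finds the pairs, in polynomial time \cite[Chapter~41]{Sch}. A minimal dependent set $J$ is called \emph{essential}. It satisfies $\dim L(A_J)=|J|-1$.

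\begin{thm}[{\cite[Sections~2.1 and~2.4]{JY}}]\label{thm:JY}
The tropical resultant $\TR(\cA)$ is the union of the cones $K(E)$ over all transversals $E$. Its codimension $r$ is the corank of the matroid on $[k]$.
\end{thm}

As the tropicalization of an irreducible variety, $\TR(\cA)$ is pure, balanced and connected in codimension one \cite{MS,CP}. A transversal $E$ is \emph{full} if $\dim W_E=r$. By purity, the full transversals suffice in Theorem~\ref{thm:JY}.

\subsection{Essential tuples}\label{sec:essential}

If $r=1$, there is a unique essential set $J$, and the resultant polynomial of $\cA$ is that of the blocks in $J$ \cite{Stu}. In polynomial time we can find $J$, translate its blocks, and rewrite them in a basis of the lattice generated by their differences. If $|J|=1$, the resultant is the sum of the coefficients. Hence, \emph{until the end of Section~\ref{sec:algorithms}, we assume that $k=n+1\geq2$, that the differences generate $\ZZ^n$, and that $[k]$ is essential}. Thus
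\begin{equation}\label{eq:essential}
\dim L(A_I)\geq|I|\qquad\text{for all }I\subsetneq[k].
\end{equation}

The Cayley matrix now has rank $2n+1$. Let $P\subset\RR^A$ be the resultant polytope, and let $f_0$ and $f_1$ be its numbers of vertices and edges, so that $f_0-1\leq f_1\leq\binom{f_0}{2}$. The inner normal cones of vertices are called \emph{chambers}, and those of edges are called \emph{walls}. The union of the walls is $\TR(\cA)$. A full transversal supports exactly one circuit, and by Theorem~\ref{thm:JY} these circuits are precisely the edge directions of $P$.

An \emph{$l$-transversal} $F$ consists of one pair from each block other than $A_l$. Let $\Delta(F)$ be the determinant of its $n$ differences. For generic $\omega$, an \emph{$l$-cell} is an $l$-transversal that is tight for $\omega$. It is tight at a unique point $x$. The $l$-cells are the mixed cells of the fine mixed subdivision of $(A_i)_{i\neq l}$ induced by $\omega$.

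\begin{thm}[{\cite[Theorem~2.1]{Stu}}]\label{thm:sturmfels}
Let $\omega$ be generic and let $v$ be the vertex of $P$ minimizing $\omega$. For $a\in A_l$, the coordinate $v_a$ is the sum of $|\Delta(F)|$ over the $l$-cells $F$ such that $\{a\}\cup F$ is tight for $\omega$.
\end{thm}

This is stated in \cite{Stu} for sets. Repeating a point replaces its coefficient by a sum of variables. Only the copy of least weight can occur in the initial monomial or in a tight set, so the formula also holds for multisets.

\begin{ex}\label{ex:simplex}
Let $A_1=\{0,e_1\}$, $A_{n+1}=\{0,e_n\}$, and $A_i=\{0,e_{i-1},e_i\}$ for $2\leq i\leq n$. The resultant is a determinant with $n+1$ terms, and $P$ is an $n$-simplex. Any transversal containing $e_i\in A_i$ for all $i\leq n$ is full, so there are at least $2^{n-1}$ full transversals.
\end{ex}

\section{Lower bounds for the size of the resultant polytope}\label{sec:bounds}

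\subsection{Signed counts of mixed cells}

Let $\Lambda_i\subset\RR^{A_i}$ be the space of vectors with coordinate sum zero. Let $Y_l$ be the space of multilinear forms on $\prod_{i\neq l}\Lambda_i$. We identify a pair $\{a<b\}$ with $e_a-e_b$, so that $y(F)$ is defined for $y\in Y_l$ and an $l$-transversal $F$. Taking differences extends to the linear map $p:\Lambda_i\to\RR^n$ with $p(\eta)=\sum_a\eta_a a$. In this way $\Delta$ becomes an element of $Y_l$. For $D\subseteq A_l$ let
$$
H(D)=\{y\in Y_l: y(F)=0\text{ whenever }D\cup F\text{ is exposed}\}.
$$

\begin{thm}\label{thm:dim}
If $|D|=1$, then $\dim H(D)\leq f_0-1$. If $|D|=2$, then $\dim H(D)\leq f_1$.
\end{thm}

Fix $D$ with $|D|\in\{1,2\}$. By a \emph{region} we mean a chamber if $|D|=1$ and a wall if $|D|=2$. For $y\in Y_l$ define
$$
\Theta_y(\omega)=\sum_{F\,:\,\omega\in K(D\cup F)}\sgn(\Delta(F))\,y(F),
$$
where $F$ runs over $l$-transversals and $\sgn 0=0$. We will deduce the theorem from two lemmas about this function.

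\begin{lem}\label{lem:constant}
If $y\in H(D)$, then $\Theta_y$ is constant almost everywhere on each region.
\end{lem}

\begin{proof}
Fix a region $\tau$. If $|D|=1$, put $C=D$. If $|D|=2$, then at almost every point of $\tau$, an $l$-transversal $F$ contributes only if $\Delta(F)\neq0$ and the circuit of $D\cup F$ is normal to $\tau$. We may assume that such an $F$ exists. Let $C$ be the support of this circuit. It contains $D$ because $F$ is independent.

In both cases $\tau$ spans $W_C^\perp$, and we only need to consider those $F$ with $C\subseteq D\cup F$. Let $I$ be the set of blocks met by $C$, and let $J=[k]\setminus I$. The differences of the pairs $C_i$, $i\in I\setminus\{l\}$, form a basis of $L(C)$.

Take a segment $\omega(t)$, $0\leq t\leq1$, in the relative interior of $\tau$. For almost all such segments the following holds for every $S\supseteq C$. If $W_S\neq W_C$, then $W_S^\perp$ contains neither endpoint, and if $\dim W_S\geq\dim W_C+2$, then $W_S^\perp$ misses the segment. It suffices to show that $\Theta_y(\omega(0))=\Theta_y(\omega(1))$ for these segments.

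Put $\varphi_a(t,x)=\omega_a(t)+a\cdot x$. Let $X_S\subseteq\RR\times\RR^n$ be the affine space on which $\varphi_a=\varphi_b$ for all pairs $\{a,b\}\subseteq S$. Then $\dim X_C=1+n-\dim L(C)=|J|+1$. Let $\Gamma\subseteq X_C$ be the set of points $(t,x)$ with $0\leq t\leq 1$ such that some $D\cup F\supseteq C$ is tight for $(\omega(t),x)$. At such a point let $S$ be the set of all tight elements of $A$. We have $|D\cup F|=2n+1+\dim W_C$, and $\dim W_S\leq\dim W_C+1$ by Lemma~\ref{lem:tight}(1). This leaves three cases.
\begin{itemize}
\item[(a)] $S=D\cup F$ has rank $2n+1$. Then $\Delta(F)\neq0$, and $X_S$ is a line with one point for each $t$.
\item[(b)] $S=D\cup F$ has rank $2n$. Then $\Delta(F)=0$, and $X_S$ is a line on which $t$ is constant, with $0<t<1$.
\item[(c)] $S$ has one element more than $D\cup F$ and has rank $2n+1$. Then $X_S$ is a point, with $0<t<1$.
\end{itemize}

In case (c) the extra element lies in a block of $J$. Indeed, suppose that it lies in $A_i$ with $i\in I$. If $|D|=1$, then $S$ is a transversal and $\omega(t)\in\TR(\cA)$, which is impossible inside a chamber. If $|D|=2$, remove a point of $C_i$ from $S$. This does not lower the rank, so we get a full transversal $E$ that does not contain $C$. The cone $K(E)\subseteq\TR(\cA)$ contains $\omega(t)$ and spans a hyperplane different from the span of $\tau$. This is impossible in the relative interior of a wall.

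Comparing dimensions, we see that the $|J|$ equations for $X_S$ in $X_C$ are independent in cases (a) and (b), and so are the $|J|+1$ equations in case (c). Hence $\Gamma$ is a graph whose edges are labeled by $l$-transversals. Each edge ends at $t=0$, at $t=1$, at infinity, or at a point of type (c). At a point of type (c), one block has three tight elements, and three edges meet, one for each pair of them.

We now define a flow on $\Gamma$. Fix a constant volume form $\Omega$ on $X_C$. For an edge labeled $F$, with $F_i=\{a_i<b_i\}$, define a direction vector $v_F$ of the edge by
$$
\Big(\bigwedge_{i\in J}(d\varphi_{a_i}-d\varphi_{b_i})\Big)\wedge\beta=\beta(v_F)\,\Omega
\qquad\text{for all linear forms }\beta .
$$
Send $y(F)$ units of flow in the direction of $v_F$. Reversing the order of a pair changes the signs of both $v_F$ and $y(F)$, so the flow does not depend on these orders.

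At a point of type (c) with tight triple $\{a,b,c\}$, order the three pairs as $(a,b)$, $(b,c)$, $(c,a)$. The three values of $y$ then sum to zero by multilinearity. The function $\varphi_c-\varphi_a$ increases as we leave along the edge $(a,b)$, and the form
$$
(d\varphi_a-d\varphi_b)\wedge(d\varphi_c-d\varphi_a)
=-(d\varphi_a\wedge d\varphi_b+d\varphi_b\wedge d\varphi_c+d\varphi_c\wedge d\varphi_a)
$$
is invariant under cyclic shifts. So the three vectors $v_F$ all point outward or all point inward, and the flow is conserved.

An unbounded edge contains a ray with direction $(0,u)$, $u\neq0$. Its set $D\cup F$ is tight along the ray, hence tight for $(0,u)$. Since $y\in H(D)$, this edge carries no flow. Therefore the net flow through $t=0$ equals the net flow through $t=1$.

Finally, the directions in $X_C$ with $dt=0$ form the space $\{0\}\times L(C)^\perp$. Up to a constant factor, $dt(v_F)$ is thus the determinant of the differences of the $F_i$, $i\in J$, in $\RR^n/L(C)$. This is a fixed nonzero multiple of $\Delta(F)$. So the two net flows are $\Theta_y(\omega(0))$ and $\Theta_y(\omega(1))$, up to a common sign.
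\end{proof}

The next proof uses the familiar calculus of measures on simplicial cones, as in \cite{BV}. Its last step is the parametrization underlying the Horn uniformization \cite{Kap}.

\begin{lem}\label{lem:injective}
If $y\in Y_l$ and $\Theta_y$ vanishes almost everywhere on every region, then $y=0$.
\end{lem}

\begin{proof}
We work in $\RR^A/W^\perp=W^*$, and write $g_a$ for the image of $e_a$. If $S$ has rank $2n+1$, the vectors $g_a$, $a\notin S$, are linearly independent. Let $\mu_S$ be the image of Lebesgue measure on $\RR_{\geq0}^{A\setminus S}$ under $e_a\mapsto g_a$. As distributions,
\begin{equation}\label{eq:delta}
\Big(\prod_{a\notin S}\partial_{g_a}\Big)\mu_S=\delta_0 .
\end{equation}
Consider the signed measure
$$
\nu=\sum_{F\,:\,\Delta(F)\neq0}\Delta(F)\,y(F)\,\mu_{D\cup F}.
$$

Fix $c\in D$. The maximal minors of a matrix and the complementary minors of a basis of its kernel are proportional up to sign. So we can normalize the volume on $W^*$ to have
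$$
|\det(g_a:a\notin\{c\}\cup F)|=|\Delta(F)|\qquad\text{for all }F.
$$
If $D=\{c\}$, then $\mu_{D\cup F}$ has density $1/|\Delta(F)|$ on the image of $K(D\cup F)$. If $D=\{b,c\}$, then $g_b$ is transverse to this image, and the same holds for the volume $|\det(\,\cdot\,,g_b)|$ on its span. In both cases $\nu$ has density $\Theta_y$ on each region, and no mass elsewhere. Hence $\nu=0$.

Apply $\prod_{a\in A}\partial_{g_a}$ to $\nu$ and use \eqref{eq:delta}. A constant coefficient operator that kills $\delta_0$ is zero, so
$$
\sum_F\Delta(F)\,y(F)\prod_{a\in D\cup F}\xi_a=0\qquad\text{for all }\xi\in W.
$$
The restriction of $\xi\in W$ to $A_i$ lies in $\Lambda_i$. For $\eta\in\Lambda_i$, comparing entries gives
$$
\sum_{a<b}\eta_a\eta_b\,(e_a-e_b)\otimes(e_a-e_b)=-\eta\otimes\eta .
$$
Using this in each block other than $A_l$, we obtain
\begin{equation}\label{eq:product}
\Delta(\xi)\,y(\xi)\prod_{a\in D}\xi_a=0\qquad\text{for all }\xi\in W.
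\end{equation}

Take general vectors $\eta^1\in\Lambda_1,\dots,\eta^k\in\Lambda_k$. By \eqref{eq:essential} and Rado's theorem, any $n$ of the vectors $p(\eta^i)$ are independent. So there is a relation $\sum_i\lambda_ip(\eta^i)=0$ with all $\lambda_i\neq0$, and $\xi=(\lambda_1\eta^1,\dots,\lambda_k\eta^k)$ lies in $W$. All factors in \eqref{eq:product} other than $y(\xi)$ are nonzero. Thus $y$ vanishes at a general point, and $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Lemma~\ref{lem:constant}, $y\mapsto\Theta_y$ is a linear map from $H(D)$ to the real functions on the set of regions. By Lemma~\ref{lem:injective} it is injective. If $D=\{c\}$ and $\omega_c$ is sufficiently large compared with the other coordinates, then no term contributes to $\Theta_y(\omega)$. So there is a chamber on which every $\Theta_y$ vanishes.
\end{proof}

\subsection{Mixed cells and tropical curves}

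\begin{thm}\label{thm:cells}
For generic $\omega$ and every $l$, there are at most $f_0-1$ $l$-cells.
\end{thm}

The bound is attained for $A_1=\{0,1\}$ and $A_2=\{0,1,\dots,d\}$, where $P$ is a $d$-simplex and $A_2$ can be subdivided into $d$ segments. We prove a statement that also applies to curves.

\begin{lem}\label{lem:bases}
Let $\omega$ be generic, and let $G\subseteq A$ consist of either
\begin{itemize}
\item[(a)] one point of $A_l$, or
\item[(b)] three points of $A_l$ and one point from each of two other blocks.
\end{itemize}
Let $\cB$ be the set of bases that are tight for $\omega$ and are obtained from $G$ by adding a pair from each remaining block. Then $|\cB|\leq f_0-1$ in case \textup{(a)}, and $|\cB|\leq3f_1$ in case \textup{(b)}.
\end{lem}

\begin{proof}
For $B\in\cB$ we order the points outside $B$ by a search. Let $R_0$ be the set of blocks in which $B$ has one point. For $t\geq1$, let $c_t$ be the first point of $A_{R_{t-1}}\setminus B$ that has not yet been chosen, and let $z_t=z(B,c_t)$. Let $R_t$ consist of $R_{t-1}$ and the blocks met by $\supp z_t$. Stop when there is no choice for $c_t$, and call the final set $R$. The circuits $z_t$ show that $L(A_R)=L(B_R)$. This space has dimension
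$$
\sum_{i\in R}(|B_i|-1)\leq|R|-1,
$$
so $R=[k]$ by \eqref{eq:essential}.

For $i\notin R_0$, consider the first $z_t$ that meets $A_i$. Its restriction to $A_i$ is supported on $B_i$ and has sum zero. Choose a point of $B_i$ at which it is positive, and call this point the \emph{tail} of $B_i$. All points of $B$ that are not tails are called \emph{heads}.

The set of heads is not exposed. Indeed, suppose that it is tight for $(0,u)$. Then $B_{R_0}$ is tight. If $B_{R_{t-1}}$ is tight, then so is the negative support of $z_t$, because it consists of heads and points of $B_{R_{t-1}}$. By Lemma~\ref{lem:tight}(2) the tails of the new blocks are tight, and so $B_{R_t}$ is tight. By induction $B$ is tight, and $u=0$ by Lemma~\ref{lem:tight}(3).

Let $D$ be the set of heads in $A_l$. In case (a) it is $G$, and in case (b) it is one of three pairs. Every other block has one head $h_i$. Define $y_B\in Y_l$ by
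$$
y_B(\eta)=\prod_{i\neq l}\eta_{h_i}.
$$
Then $y_B(F)\neq0$ if and only if $F$ contains every $h_i$. Hence $y_B\in H(D)$. By Theorem~\ref{thm:dim}, it remains to show that the forms $y_B$, $B\in\cB$, are linearly independent.

Let $F(B)$ be an $l$-transversal containing $B\setminus A_l$, so that $y_B(F(B))\neq0$. Suppose that $B'\neq B$ and $y_B(F(B'))\neq0$. Then $B'$ contains all heads of $B$. We use primes for the search in $B'$, and claim that the sequence $(z'_t\cdot\omega)_t$ is lexicographically smaller than $(z_t\cdot\omega)_t$.

If the first $t-1$ circuits of the two searches agree, then $R_{t-1}=R'_{t-1}$. Also $B$ and $B'$ agree on these blocks, since each block either meets $G$ or has its pair determined by the first circuit that meets it. Hence $c_t=c'_t$. Since $B\neq B'$, there is a first $t$ with $z_t\neq z'_t$. Let $s$ be the slack vector at the point where $B'$ is tight. By Lemma~\ref{lem:tight}(1) it is positive outside $B'$. By \eqref{eq:slack},
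$$
z'_t\cdot\omega=s_{c_t},\qquad
z_t\cdot\omega=s_{c_t}+\sum_{a\in B\setminus B'}(z_t)_a\,s_a .
$$
Some point $a\in B\setminus B'$ has $(z_t)_a\neq0$, as otherwise $z_t=z'_t$. Every such point lies in a block first met by $z_t$ and is not a head. So it is a tail, and $(z_t)_a>0$. This proves the claim.

If we order $\cB$ by these sequences, the matrix $(y_B(F(B')))$ is triangular with nonzero diagonal. Hence the $y_B$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Choose $c\in A_l$. Lowering $\omega_c$ does not change the $l$-cells. Lower it to a generic value for which $c$ is tight at the point of every $l$-cell, and apply Lemma~\ref{lem:bases}(a).
\end{proof}

Let $S\subseteq A$ have at least two points in every block. Tight sets and $l$-cells \emph{of $S$} are defined as before, with the minima taken over the sets $S_i$. For generic $\omega$ and $i\neq j$, let $\Gamma_{ij}(S)\subseteq\RR^n$ be the set of points at which each $S_h$, $h\neq i,j$, has at least two tight elements. Since tight sets are independent, $\Gamma_{ij}(S)$ is a graph. Along an edge the tight elements of these blocks form $n-1$ pairs. At a vertex one pair is enlarged to a triple, and three edges meet whose outgoing directions satisfy a positive linear relation. Edges may be rays or lines.

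\begin{cor}\label{cor:curves}
For generic $\omega$, the set $S$ has at most $f_0-1$ $l$-cells, and $\Gamma_{ij}(S)$ has at most $m^3f_1$ vertices.
\end{cor}

\begin{proof}
Raise the coordinates of $\omega$ outside $S$ to large generic values. Then the cells and vertices for $S$ become cells and vertices for $A$, so we may assume that $S=A$. The first statement is now Theorem~\ref{thm:cells}. For the second, lower $\omega$ at one point of $A_i$ and one point of $A_j$ until both are tight at all vertices. Then apply Lemma~\ref{lem:bases}(b) to each of the at most $\binom m3$ triples.
\end{proof}

\subsection{Pivot circuits}

A \emph{mixed simplex} is a basis with at most two points in each block. It has one point in one block and a pair in all the others. A \emph{pivot circuit} is a circuit $z(B,c)$ where $B$ is a mixed simplex. Every edge direction of $P$ is a pivot circuit, but in general there are others.

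\begin{thm}\label{thm:pivot}
There are at most $2m^4f_1^2$ pivot circuits.
\end{thm}

\begin{proof}
Let $z=z(B,c)$, where $|B_j|=1$ and $c\in A_l$. If $l=j$, then $B\cup\{c\}$ is a full transversal, and $z$ is one of at most $f_1$ edge directions.

Suppose that $l\neq j$, and let $T=B_l\cup\{c\}$. Choose $t^+,t^-\in T$ at which $z$ is positive and negative, respectively. Put $D^+=T\setminus\{t^-\}$ and $D^-=T\setminus\{t^+\}$. There are at most $3km^3\leq\frac32m^4$ choices for the data $(j,B_l,c,t^+,t^-)$. We fix these data and a point $a_j\in A_j$, and show that at most $f_1^2$ circuits occur.

The circuit $z$ vanishes on $A_j$. Let $I$ be the set of blocks other than $A_l$ that it meets, and let $J=[k]\setminus(I\cup\{j,l\})$. For $i\in I$ write $B_i=\{a_i^+,a_i^-\}$ according to the signs of $z$. The space $U=L(B_l\cup B_I)$ has dimension $|I|+1=n-|J|$. Let $\Delta_U(\eta)$ be the determinant of the vectors $p(\eta^i)$, $i\in J$, in a basis of $\RR^n/U$. Define $y^+,y^-\in Y_l$ by
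$$
y^\pm(\eta)=\eta_{a_j}\,\Delta_U(\eta)\prod_{i\in I}\eta_{a_i^\pm}.
$$

Suppose that $y^+(F)\neq0$ and that $D^+\cup F$ is tight for $(0,u)$. This set contains the positive support of $z$. By Lemma~\ref{lem:tight}(2), both $T$ and $B_I$ are tight, so $u$ is orthogonal to $U$. It is also orthogonal to the differences of the $F_i$, $i\in J$, which span $\RR^n/U$. Hence $u=0$. This shows that $y^+\in H(D^+)$, and in the same way $y^-\in H(D^-)$. By Theorem~\ref{thm:dim}, the functions $F\mapsto y^+(F)y^-(F)$ arising from all our circuits lie in a vector space of dimension at most $f_1^2$.

The function for $z$ is nonzero at $F$ if and only if $a_j\in F$, $F_I=B_I$ and $\Delta_U(F)\neq0$. Such an $F$ exists, since we can take $F_J=B_J$. For any such $F$, the set $B'=B_l\cup\{a_j\}\cup(F\setminus A_j)$ is a basis and $z=z(B',c)$. Thus $F$ determines $z$. The functions for distinct circuits have disjoint nonempty supports, so they are linearly independent.
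\end{proof}

\section{Computing the resultant polytope}\label{sec:algorithms}

Let $\langle\cA\rangle$ be the bit size of the input. By Cramer's rule, primitive integer circuits have bit size polynomial in $\langle\cA\rangle$. So do the vertices of $P$, whose coordinates are bounded by mixed volumes.

\begin{thm}\label{thm:main}
There is a deterministic algorithm that, given any tuple $\cA$ for which $\cR(\cA)$ is a hypersurface, computes the vertices and edges of the resultant polytope in time polynomial in $\langle\cA\rangle$ and the number of vertices.
\end{thm}

The vertices and edges give inequalities for all chambers and walls, as well as the multiplicities of the walls. So we also obtain $\TR(\cA)$ with its coarsest fan structure. For the proof we need the edge directions of $P$ and a way of optimizing over $P$.

\subsection{Edge directions}

\begin{alg}[EdgeDirections($\cA$)]\label{alg:edges}$ $\\
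{\bf Input:} An essential tuple $\cA$.\\
{\bf Output:} A list of pivot circuits containing all edge directions of $P$, in time polynomial in $\langle\cA\rangle$ and $f_0$.
\begin{itemize}
\item Find a mixed simplex $B$, and let $\cL:=\{z(B,c):c\notin B\}$.
\item While there are $z,z'\in\cL$ and $b\in\supp z$ such that $z_bz'-z'_bz$ is a pivot circuit not in $\cL$:
\begin{itemize}
\item Scale it to a primitive integer vector and add it to $\cL$.
\end{itemize}
\item Return $\cL$.
\end{itemize}
\end{alg}

\begin{proof}
The mixed simplices are the sets of size $2n+1$ that are independent both in the Cayley matroid and in a partition matroid. By matroid intersection we can find one. We can also test whether $\supp z\setminus\{c\}$ is contained in one for some $c$, which for a circuit $z$ decides whether it is a pivot circuit. The running time now follows from Theorem~\ref{thm:pivot}.

Call a mixed simplex $B$ \emph{covered} if the output contains $z(B,c)$ for all $c\notin B$. The initial simplex is covered. Suppose that $B$ is covered and that $B'=B\cup\{c\}\setminus\{b\}$ is a mixed simplex. Then $z(B',b)$ is a multiple of $z(B,c)$. Every other $z(B',c')$ is obtained by eliminating the $b$-coordinate from $z(B,c')$ using $z(B,c)$. So $B'$ is covered.

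Let $E$ be a full transversal, and choose a covered $B$ with $|B\cap E|$ maximal. Let $A_j$ be the block in which $B$ has one point, and take $c\in E_j\setminus B$. If the support of $z(B,c)$ had a point $b\notin E$, then $B\cup\{c\}\setminus\{b\}$ would be a covered mixed simplex with more points in $E$. Hence $z(B,c)$ is the circuit of $E$, and it is in the output.
\end{proof}

\subsection{Mixed cells}

Let $\omega$ be generic and let $S\subseteq A$ have at least two points in each block. Call $i$ \emph{free} for $S$ if $S$ contains an independent $i$-transversal. For $i\neq j$, the points of the $i$-cells and of the $j$-cells of $S$ all lie on $\Gamma_{ij}(S)$. The next lemma lets us pass from the former to the latter.

\begin{lem}\label{lem:component}
If $i$ is free for $S$, then every connected component $Z$ of $\Gamma_{ij}(S)$ contains the point of an $i$-cell of $S$.
\end{lem}

\begin{proof}
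Suppose not. Then $S_j$ has only one tight element at each point of $Z$, and by connectedness it is always the same. Let $I$ be the set of $h\neq i$ such that the tight subset of $S_h$ is the same at all points of $Z$. Thus $j\in I$.

Let $h\in I$, let $b\in S_h$ be tight on $Z$, and let $a\in S_h$. The affine function $\omega_a-\omega_b+(a-b)\cdot x$ is nonnegative on $Z$, so it attains its minimum there. Because of the positive relation among the edge directions at each vertex, the set of minimizers is open in $Z$. So the function is constant, and $a-b$ is orthogonal to every edge of $Z$.

On each edge, $a-b$ is therefore a unique linear combination of the differences of the $n-1$ tight pairs. At a vertex, $\RR^n$ is the direct sum of the plane spanned by the tight triple and the lines spanned by the other $n-2$ tight pairs. The component of $a-b$ in that plane lies on three distinct lines, one for each edge, so it is zero. The other components are the same for the three edges. It follows that the linear combination is the same on all of $Z$, and that a block occurring in it never has a tight triple. Such a block belongs to $I\setminus\{j\}$.

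Hence $L(S_I)$ is spanned by the differences of the $|I|-1$ tight pairs in the blocks of $I\setminus\{j\}$. Since $i\notin I$, this contradicts the assumption that $i$ is free.
\end{proof}

Given the list $\cC$ of $i$-cells of $S$, with $i$ free, let Switch($S,i,j,\cC$) be the following procedure. Traverse $\Gamma_{ij}(S)$ starting from the edges that contain the cells in $\cC$. An edge is stored as its $n-1$ pairs, its endpoints are found by a ratio test, and the triple at an endpoint gives the adjacent edges. For each edge and each pair in $S_i$, solve a linear system to test whether together they form a $j$-cell. By Lemma~\ref{lem:component} this finds all $j$-cells of $S$. By Corollary~\ref{cor:curves} it visits at most $3m^3f_1+f_0$ edges, where the second term accounts for components that are lines.

\begin{alg}[MixedCells($\cA,\omega$)]\label{alg:cells}$ $\\
{\bf Input:} An essential tuple $\cA$ and a generic $\omega\in\QQ^A$.\\
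{\bf Output:} The $l$-cells for every $l$, in time polynomial in $\langle\cA\rangle$, $f_0$ and the bit size of $\omega$.
\begin{itemize}
\item Find a mixed simplex $B$, and let $i$ be the index with $|B_i|=1$.
\item $S:=B\cup A_i$ and $\cC:=\{B\setminus A_i\}$.
\item While $S\neq A$:
\begin{itemize}
\item Choose $j$ that is free for $S$ and has $S_j\neq A_j$.
\item $\cC:=\textup{Switch}(S,i,j,\cC)$.
\item $S:=S\cup A_j$ and $i:=j$.
\end{itemize}
\item Return $\cC$ and \textup{Switch}$(A,i,l,\cC)$ for all $l\neq i$.
\end{itemize}
\end{alg}

\begin{proof}
At the start of each iteration, $i$ is free for $S$, we have $S_i=A_i$, and $\cC$ is the list of $i$-cells of $S$. This is preserved because enlarging $S_j$ does not change the $j$-cells.

The matroid on $[k]$ defined by $(S_1,\dots,S_k)$ has corank one, and its essential set $J$ consists of the free indices. Thus $\dim L(S_J)=|J|-1$. If $S_J=A_J$, then \eqref{eq:essential} gives $J=[k]$ and $S=A$. So a suitable $j$ exists while $S\neq A$, and matroid intersection finds it. There are at most $2n$ calls of Switch.
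\end{proof}

\subsection{Polytope reconstruction}

\begin{thm}[{\cite[Section~3]{EFG}}]\label{thm:EFG}
Let a rational polytope in $\RR^m$ be given by a linear optimization oracle, a bound on the bit size of its vertices, and a finite set of vectors containing a positive multiple of every edge vector. Its vertices and edges can be computed in oracle time polynomial in $m$, that bound, the bit size of that set, and the number of vertices.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reduce to an essential tuple as in Section~\ref{sec:essential}. Algorithm~\ref{alg:edges} supplies the edge directions, which we take with both signs. To minimize a rational $\omega$ over $P$, replace it by $\omega+(\varepsilon,\varepsilon^2,\dots,\varepsilon^m)$. Since circuits and vertices have polynomial bit size, we can write down an $\varepsilon>0$ of polynomial bit size for which the new vector is generic and its optimal vertex is also optimal for $\omega$. Algorithm~\ref{alg:cells} and Theorem~\ref{thm:sturmfels} give this vertex. Now apply Theorem~\ref{thm:EFG}.
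\end{proof}

\section{Tropical resultants of higher codimension}\label{sec:codim}

Let $\cA$ be an arbitrary tuple whose resultant variety has codimension $r\geq1$. For each essential set $J$, let $P_J\subset\RR^{A_J}\subseteq\RR^A$ be the resultant polytope of the blocks in $J$. Let $Q$ be the Minkowski sum of all the $P_J$.

We use the following notation for a full transversal $E$. Choose $k-r$ of its pairs with independent differences. Their indices form a basis $I$ of the matroid on $[k]$. For each of the $r$ indices $j\notin I$, let $J(j)$ be the unique essential subset of $I\cup\{j\}$. Then $E_{J(j)}$ is a full transversal of the blocks in $J(j)$, and its circuit $z_j$ meets $A_j$. In particular the $z_j$ are linearly independent.

\begin{pro}\label{pro:fan}
The tropical resultant is a union of codimension $r$ cones of the normal fan of $Q$.
\end{pro}

\begin{proof}
Let $\omega\in K(E)$ with $E$ full. By Theorem~\ref{thm:JY}, $\omega$ lies in a wall of $P_{J(j)}$ with normal $z_j$, for each $j\notin I$. So the face of $Q$ minimizing $\omega$ has dimension at least $r$. Hence $\TR(\cA)$ lies in the codimension $r$ skeleton of the normal fan. If it contained only part of the relative interior of a codimension $r$ cone, then near a general boundary point of that part it would be half of a linear space. This contradicts balancing.
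\end{proof}

This structure coarsens the secondary fan structure of \cite{JY}, because a mixed subdivision of $\cA$ determines one of each subtuple, and hence a face of each $P_J$. For $r=1$ it is the coarsest fan structure.

\begin{thm}\label{thm:codim}
Fix $r$. Inequality descriptions of the maximal cones of the fan in Proposition~\ref{pro:fan} can be computed in time polynomial in $\langle\cA\rangle$ and their number $N$.
\end{thm}

\begin{proof}
Deleting a block that lies in no essential set does not change the codimension. By irreducibility, $\cR(\cA)$ is then a product of the smaller resultant variety with a torus. So we may assume that there is no such block. In the notation above, every index in $I$ then lies in some $J(j)$. Since $L(E_{J(j)})=L(A_{J(j)})$, we get $L(E)=L(A)$ for every full $E$.

Every essential set has the form $J(j)$ for some basis $I$, so there are at most $rk^r$ of them, and we can list them. The projection of $\TR(\cA)$ to $\RR^{A_J}$ is the union of the walls of $P_J$, since the remaining tropical polynomials can be chosen to vanish at any given point. Each maximal cone projects into one wall. So $P_J$ has at most $N$ edges and $N+1$ vertices. We compute all the $P_J$ by Theorem~\ref{thm:main}. For any rational $\omega$ we can now find the normal cone of $Q$ with $\omega$ in its relative interior, by intersecting normal cones of the $P_J$.

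We traverse $\TR(\cA)$ through its codimension one cones, as in \cite[Section~2.5]{JY}. Call a point in the relative interior of a cone \emph{general} if every circuit orthogonal to it is orthogonal to the whole cone. Such a point is found by a perturbation of polynomial bit size. A general point of $K(E)$, for a full $E$, gives a starting cone.

The facets of a known cone are found by linear programming. Each is the normal cone of an $(r+1)$-dimensional face of $Q$, and the adjacent cones correspond to the facets of that face. Such a facet is parallel to the span of $r$ edges of the $P_J$. Trying all choices of $r$ edges lists the adjacent cones in polynomial time.

It remains to decide whether a codimension $r$ normal cone $\tau$ lies in $\TR(\cA)$. This holds if and only if a general point $\omega$ of $\tau$ lies in $K(E)$ for some full $E$. In that case $W_E=\tau^\perp$. No further element of $A$ is tight at a point where $E$ is tight: since $L(E)=L(A)$, it would give a circuit outside $W_E$ that is orthogonal to $\omega$. Hence, for a small generic perturbation of $\omega$, each $E_{J(j)\setminus\{j\}}$ is a $j$-cell of the blocks in $J(j)$. Algorithm~\ref{alg:cells} lists these cells, and by Theorem~\ref{thm:cells} there are at most $N$ of them for each $j$. The transversal $E$ is determined by $I$, by one such cell for each $j\notin I$, and by the $r$ pairs $E_j$. This leaves at most $(kNm^2)^r$ candidates, each of which is tested by linear programming.
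\end{proof}

\section{Resultants with specialized coefficients}\label{sec:special}

If some coefficients are given generic values, the Newton polytope of the resultant becomes a coordinate projection of $P$ \cite[Section~3]{JY}. By Theorem~\ref{thm:main}, its vertices can be computed in time polynomial in $\langle\cA\rangle$ and the number of vertices of $P$. The known hardness of computing volumes rules out two natural improvements of our results.

\begin{pro}
It is \#P-hard to compute one vertex of a resultant polytope. It is also \#P-hard to compute the Newton polytope of a specialized resultant, even when it has only two vertices.
\end{pro}

\begin{proof}
Computing $\vol(\conv A_1)$ for a finite set $A_1\subset\ZZ^n$ is \#P-hard \cite{DF}. After a change of lattice we may assume that the differences of $A_1$ generate $\ZZ^n$. Let $\cA$ consist of $n+1$ copies of $A_1$. By Theorem~\ref{thm:sturmfels}, the coordinates of any vertex in the first block add up to the mixed volume $d=n!\vol(\conv A_1)$. For $a\in A_1$, taking $\omega_a$ very negative or very large gives $v_a=d$ or $v_a=0$. So specializing all coefficients except that of $a$ gives the segment $[0,d]$.
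\end{proof}

Thus, unless $\mathrm{FP}=\#\mathrm P$, the vertices of $P$ cannot be listed with polynomial delay, and there is no output-polynomial algorithm for specialized resultant polytopes.

\section{Open problems}\label{sec:open}

\begin{description}
\item[Discriminants] Resultants are the discriminants of Cayley configurations \cite{GKZ}. Does Theorem~\ref{thm:main} hold for the Newton polytopes of all $A$-discriminants? The explicit forms in Lemma~\ref{lem:bases} and Theorem~\ref{thm:pivot} depend on the division into blocks.
\item[Unbounded codimension] The exponent of the running time in Theorem~\ref{thm:codim} grows with $r$. Can this dependence be removed?
\item[Facets] Is the number of facets of a resultant polytope bounded by a polynomial in the number of its vertices and the size of the input? If not, can the facets be listed in time polynomial in the input and the numbers of vertices and facets?
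\end{description}

\end{document}
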